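# Polyhedral syzygies of the Steinberg relations: the Kapranov–Saito conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapranov and Saito conjectured that the higher syzygies among the Steinberg relations are polyhedral balls, indexed by decorated directed graphs called hieroglyphs, and that these balls assemble into a space computing algebraic K-theory. We construct such balls in all dimensions, naturally in the ring. They include the simplices and the Stasheff polytopes. As a consequence, every class in $K_{n+1}(A)$, $n\ge2$, is represented by a tiling of the $n$-sphere.

## 1. Introduction

### The problem

The Steinberg group $\mathrm{St}(A)$ of a ring $A$ has generators $x_{ij}(a)$ and relations

$$x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad x_{ij}(a)x_{kl}(b)=x_{kl}(b)x_{ij}(a)\quad(j\ne k,\ i\ne l),$$
$$x_{ij}(a)x_{jk}(b)=x_{jk}(b)x_{ik}(ab)x_{ij}(a)\quad(i\neq k).$$

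These relations are a triangle, a square and a pentagon. Kapranov and Saito [KS] proposed a continuation of this list to all dimensions.

An *arrow* is a pair $(i,j)$ of distinct positive integers. A *hieroglyph* $\Gamma$ is a finite set $E(\Gamma)$ of arrows without directed cycles, with a nonempty word $w_z$ in elements of $A$ on each arrow $z$. The letter $0$ is allowed. The *weight* $|\Gamma|$ is the total number of letters. The *shape* of $\Gamma$ consists of $E(\Gamma)$ and the lengths of the words.

**Conjecture (Kapranov–Saito).** There are polyhedral balls $P(\Gamma)$ of dimension $|\Gamma|$ such that the boundary of each is composed of balls $P(\Gamma')$, disjoint unions correspond to products, and the union of all the balls is the homotopy fibre of Quillen's plus construction.

My account of [KS] is a paraphrase from memory, so the theorem below is stated in full and independently of it. By a polyhedral ball I mean a piecewise linear (PL) ball whose boundary has a finite regular decomposition into PL cells.

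### Previous results

- Kapranov and Saito described the balls of weight at most 3, the range relevant to Igusa's pictures for $K_3$. They also identified two infinite families, the simplices and the Stasheff polytopes.
- Loday [L], Igusa [I] and Igusa–Todorov–Weyman [ITW] studied an aspherical complex made of products of Stasheff polytopes. Its fundamental group is the Stasheff, or picture, group, which maps onto the integral unitriangular group but in general differs from it.
- For a single unitriangular group, Wall's method [Wa] gives a free resolution with the predicted basis. It does not give polyhedral attaching maps or compatibility between different orderings of the indices.

The 2025 survey [IT] still describes the Kapranov–Saito picture as a speculation. I know of no earlier construction covering all hieroglyphs of any given weight $\ge4$.

### The result

A *pattern* $\sigma$ is a finite set of arrows forming a strict partial order. Let $G^\sigma$ be the group of matrices $1+u$ with $u$ supported on $\sigma$. Write $\sigma(\Gamma)$ for the transitive closure of $E(\Gamma)$.

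A *rooted forest* is a hieroglyph with one letter on each arrow, in which all out-degrees are at most 1 or all in-degrees are at most 1.

**Theorem A.** There are PL balls $P(\Gamma)$, depending only on the shape of $\Gamma$, and a CW complex $X(A)$, functorial in $A$, with exactly one cell $\chi_\Gamma:P(\Gamma)\to X(A)$ for each hieroglyph, such that:

1. $\dim P(\Gamma)=|\Gamma|$. The boundary of $P(\Gamma)$ is a finite regular cell complex. Each of its closed cells is a PL embedded copy of some $P(\Gamma')$, on which $\chi_\Gamma$ restricts to $\chi_{\Gamma'}$. The letters of $\Gamma'$ are universal integer combinations of products of letters along directed paths of $\Gamma$.
2. $P(\Gamma\sqcup\Gamma')=P(\Gamma)\times P(\Gamma')$ as cell complexes.
3. $P(\Gamma)$ is a simplex for a single arrow, and an explicit convex polytope for a rooted forest. For a directed path with one letter on each arrow it is the Stasheff polytope.
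4. For every pattern $\sigma$, the cells with $E(\Gamma)\subseteq\sigma$ form a subcomplex $X^\sigma$, and $X^\sigma$ is a $K(G^\sigma,1)$.
5. $X(A)$ is homotopy equivalent to the homotopy fibre of $BGL(A)\to BGL(A)^+$. Thus it is acyclic, $\pi_1X(A)=\mathrm{St}(A)$, and $\pi_nX(A)=K_{n+1}(A)$ for $n\ge2$.

**Corollary B.** For $n\ge2$, every element of $K_{n+1}(A)$ is represented by a PL $n$-sphere tiled by the balls $P(\Gamma)$. A tiled sphere represents zero if and only if it bounds a tiled PL ball.

The general balls involve choices. I do not claim that all of them are convex polytopes, or that they are equivariant under permutations of the indices.

### The method

Our construction resembles one of Obradović [O]. She builds a resolution whose generators are indexed by trees. Each generator is the top cell of a polytope read off from the *edge-graph* of the tree, the faces are products of smaller such polytopes, and the differential is the cellular boundary.

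We adapt her edge-graph to hieroglyphs. The *edge-graph* of $\Gamma$ has vertex set $E(\Gamma)$, and two arrows are adjacent when the head of one is the tail of the other. Its connected components define the *components* of $\Gamma$, and $P(\Gamma)$ is the product of their balls. Rooted trees get explicit polytopes.

The remaining components need two further steps. Section 3 finds the boundary of the required cell as a chain, using a Leibniz rule that holds modulo longer arrows. Section 2 realizes that chain exactly by a tiled sphere.

### Coefficients

A *coefficient system* $A$ consists of abelian groups $A_z$, one for each arrow, with associative biadditive products $A_{ij}\times A_{jk}\to A_{ik}$ for distinct indices. A ring is the case where all $A_z$ coincide. Hieroglyphs and the groups $G^\sigma$ make sense over any coefficient system.

Each shape has a *generic* hieroglyph. Its letters are distinct symbols, and $A_{ij}$ is the free abelian group on the sequences of symbols read along directed paths from $i$ to $j$, one symbol per arrow. The product is concatenation. Every hieroglyph of that shape is the image of the generic one under a unique morphism of coefficient systems.

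## 2. Tiled maps

We use standard PL topology [RS]. In particular we use Newman's theorem: the closed complement of a PL $d$-ball in a PL $d$-sphere is a PL ball.

Let $Z$ be a CW complex with characteristic maps $\chi_e:P_e\to Z$ defined on PL balls. A map $f:M\to Z$ from a compact polyhedron is *tiled* if there are finitely many PL embeddings $\iota:P_e\to M$, with $e$ depending on $\iota$, such that $f\iota=\chi_e$ and the sets $\iota(\operatorname{int}P_e)$ partition $M$. These embeddings are the *tiles*.

Call $Z$ a *tiled complex* if every $\chi_e$ is tiled. Subcomplexes, products and coverings of tiled complexes are tiled.

The open tiles of type $e$ are the connected components of the preimage of the open cell $e$. Hence every continuous $\iota$ with $f\iota=\chi_e$ is a tile. In particular, if $Z$ is tiled, a tile of a tile is a tile. So the tiles form a regular cell decomposition of $M$.

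Put $\Delta^m=\{1\ge t_1\ge\dots\ge t_m\ge0\}$, with ordered vertices $v_k=(1^k,0^{m-k})$. The relative order of the coordinates, with ties allowed, partitions $\operatorname{int}\Delta^k\times\operatorname{int}\Delta^l$ into open simplices. These form the usual *staircase* triangulation.

Let $\Omega$ be the tiled complex whose points are the finite subsets of $(0,1)$. It has one cell $\omega_m$ in each dimension, with characteristic map $t\mapsto\{t_1,\dots,t_m\}\setminus\{0,1\}$. A tiled map to $\Omega$ amounts to a decomposition into simplices with compatible vertex orders. We have $\partial\omega_m=\omega_{m-1}$ for even $m>0$, and $\partial\omega_m=0$ for odd $m$.

The next lemma adapts transversality for CW complexes [BRS].

**Lemma 1.** Let $Z$ be a tiled complex, $M$ a compact PL manifold, and $f:M\to Z$ a continuous map. Suppose $g:\partial M\to\Omega$ is such that $(f,g):\partial M\to Z\times\Omega$ is tiled. Then, after a homotopy of $f$ relative to $\partial M$, the map $g$ extends to $M$ so that $(f,g):M\to Z\times\Omega$ is tiled.

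*Proof.* By compactness we may assume that $Z$ is finite. We induct on its number of cells, the empty case being trivial.

Let $e$ be a cell of maximal dimension $m$. Put $P=P_e$ and identify the open cell with $\operatorname{int}P$. Fix $p\in\operatorname{int}P$ and let $L=\partial M\cap f^{-1}(p)$.

The boundary tiles $\iota:P\times\Delta^k\to\partial M$ of types $e\times\omega_k$ restrict to simplices $\iota(p,\cdot)$, which tile $g:L\to\Omega$. They combine to a PL map
$$j:P\times L\to\partial M,\qquad j(x,\iota(p,t))=\iota(x,t).$$
It maps $\operatorname{int}P\times L$ homeomorphically onto the open set $\partial M\cap f^{-1}(\operatorname{int}P)$ of $\partial M$. So $L$ is a closed PL manifold, possibly empty.

*Step 1: we may assume that $j$ is injective.* Let $Q$ be the poset of cells of $\partial M$. Identify $\partial M$ with the order complex $|Q|$ by a cell-preserving PL homeomorphism. Adjoin a top element $\infty$ to get $Q^+$. Let
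$$W\subset\partial M\times|Q^+|$$
be the union of the products $\kappa\times s$, where $\kappa\in Q$ and $s$ is a simplex all of whose vertices are $\ge\kappa$.

A probability measure on a chain splits uniquely into a lower half and an upper half. Therefore $(x,u)\mapsto(x+u)/2$ is a PL homeomorphism from $W$ onto the part of the cone $|Q^+|$ where the $\infty$-coordinate is at most $1/2$. Thus $W\cong\partial M\times[0,1]$, with ends $\partial M\times\{\infty\}$ and $W_0=W\cap(\partial M\times|Q|)$.

Identify $W$ with a collar of $\partial M=\partial M\times\{\infty\}$ in $M$. Since $W$ deformation retracts to this end, we may arrange $f(x,u)=f(x)$ on $W$ by a homotopy relative to $\partial M$. Each cell of $W$ has the form $P_{e'}\times\Delta^k\times s$. The staircase triangulations of the factors $\Delta^k\times s$ extend the tiling over $W$.

For the new boundary $W_0$, the analogue of $j$ is $(x,l,u)\mapsto(j(x,l),u)$, where $l\in L$ and $(l,u)\in W_0$. Suppose $(x,l,u)$ and $(x',l',u)$ have the same image. The least element of the support of $u$ is a closed cell containing $l$ and $l'$. By maximality of $e$, it is a tile of type $e\times\omega_k$. Tiles are embeddings, so $(x,l)=(x',l')$.

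Replace $M$ by the closure of $M\setminus W$.

*Step 2: after a homotopy relative to $\partial M$, there is a compact PL manifold $N$ with $\partial N=L$, and a PL embedding $J:P\times N\to M$ extending $j$, such that*
$$J^{-1}(\partial M)=P\times L,\qquad fJ=\chi_e\circ\mathrm{pr}_1,\qquad f^{-1}(\operatorname{int}P)=J(\operatorname{int}P\times N).$$

If $m=0$, take $N=f^{-1}(e)$. Otherwise we use the PL Pontryagin–Thom construction [Wi]. By relative simplicial approximation, we may assume that $f$ is simplicial over some ball in $\operatorname{int}P$. It is then PL trivial over a small $m$-simplex $\beta$, so $f^{-1}(\beta)=\beta\times N$ for a compact PL manifold $N$.

On the boundary, this trivialization differs from $j$ by a map $(x,l)\mapsto(x,\varphi_x(l))$. We may assume $\varphi_y=\mathrm{id}$ for some $y\in\beta$. Add an outer collar to $M$, with $f$ constant along the collar lines. Substituting a PL contraction of $\beta$ to $y$ for the subscript $x$ extends the trivialization across the collar, so that it agrees with $j$ on the new boundary.

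Since $P\setminus\operatorname{int}\beta$ is a collar of $\partial P$, there is a PL isotopy of embeddings $h_t:P\to P$ along it, with $h_0=\mathrm{id}$ and $h_1(P)=\beta$. Let $r_t:P\to P$ be $h_t^{-1}$ on $h_t(P)$ and the collar projection to $\partial P$ elsewhere. It fixes $\partial P$, so it defines a homotopy of $Z$ starting at the identity.

Add a second collar $\partial M\times[0,1]$, with $t=0$ outermost. Use the map $r_tf$ on this collar and $r_1f$ inside it. Define $J$ by $(x,l,t)\mapsto(j(h_tx,l),t)$ on the collar, and by $h_1\times\mathrm{id}_N$ inside it. These maps have the required properties. Adding collars does not change $M$ or $N$ up to PL homeomorphism relative to the boundary.

*Step 3: remove $P\times N$.* First extend the tiling $L\to\Omega$ to $N$. Choose an ordered triangulation of $N$ in which the simplices of $L$ are subcomplexes. On an outer collar $L\times[0,1]$, place the given tiling at one end and this triangulation at the other. For the simplices $s$ of $L$, in order of increasing dimension, cone the ball $s\times[0,1]$ over its boundary from a new last vertex.

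The product tiling of $P\times N$ now agrees with the given tiling on $P\times L$. By Newman's theorem applied to links, $M'=M\setminus J(\operatorname{int}P\times N)$ is a compact PL manifold, with
$$\partial M'=\bigl(\partial M\setminus j(\operatorname{int}P\times L)\bigr)\cup J(\partial P\times N).$$
This boundary is tiled, and $f(M')$ misses the open cell $e$. The induction hypothesis applies to $M'$. ∎

A tiled map from an oriented $d$-manifold $M$ has a *fundamental chain* $\langle M\rangle$, the signed sum of the types of its $d$-dimensional tiles.

**Lemma 2.** Let $d\ge2$, and let $Z$ be a $(d-1)$-connected tiled complex of dimension at most $d$. For every cellular $d$-cycle $c$ of $Z$, there is a tiled map from an oriented PL $d$-sphere $\Sigma$ to $Z\times\Omega$ with $\langle\Sigma\rangle=c\otimes\omega_0$.

*Proof.* The Hurewicz theorem and Lemma 1 give a tiled sphere with
$$\langle\Sigma\rangle=\sum_k c_k\otimes\omega_k$$
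whose projection to $Z$ represents $c$. Since $Z$ has no $(d+1)$-cells, $c_0=c$.

Suppose that $k$ is odd and a cell $e$ has nonzero coefficient in $c_k$. Then $\Sigma$ has a top-dimensional tile of type $e\times\omega_k$. The tiled sphere $\partial(P_e\times\Delta^{k+1})$ has fundamental chain
$$\partial e\otimes\omega_{k+1}\pm e\otimes\omega_k,$$
and it contains tiles of type $e\times\omega_k$ with both signs.

Give this sphere either orientation, and form its connected sum with $\Sigma$ along two such tiles of opposite signs. The result is a tiled PL sphere, and the fundamental chains add. This changes the coefficient of $e$ in $c_k$ by $+1$ or $-1$, as we choose. Otherwise it changes only $c_{k+1}$.

We can therefore make $c_k=0$ for all odd $k$. For even $k\ge2$, the coefficient of $\omega_{k-1}$ in $\partial\langle\Sigma\rangle=0$ gives $c_k=\pm\partial c_{k-1}=0$. ∎

## 3. A Leibniz rule modulo longer arrows

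Fix a coefficient system $A$ and a pattern $\sigma$. From now on $x_z(a)$ denotes the elementary matrix with entry $a$ at $z$.

Let $T_z$ be the free abelian group on the words in $A_z$, including the empty word. Grade it by length and give it the signed shuffle product. Put $B_z=\mathbb Z[x_z(A_z)]\otimes T_z$, with differential
$$\partial[a_1|\cdots|a_m]=x_z(a_1)[a_2|\cdots|a_m]+\sum_{k=1}^{m-1}(-1)^k[\cdots|a_k+a_{k+1}|\cdots]+(-1)^m[a_1|\cdots|a_{m-1}].\tag{1}$$
This is the unnormalized bar resolution of $A_z$, and $\partial$ is a derivation [EM]. Write $B_z=\mathbb Z\cdot1\oplus\bar B_z$, where $\bar B_z$ is the kernel of the augmentation. The complex $\bar B_z$ is contractible over $\mathbb Z$.

The graded-commutative ring $H=\bigotimes_{z\in\sigma}T_z$ has a basis indexed by the hieroglyphs supported in $\sigma$. It is $[\Gamma]=\prod_z[w_z]$, with the arrows in lexicographic order. Define the graded ring
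$$F=F^\sigma=\mathbb Z[G^\sigma]\otimes H.$$
The subring $H$ is graded-central in $F$.

Order the arrows of $\sigma$ by setting $(i,j)\le(i',j')$ when both of the following hold:

- $i'=i$ or $(i',i)\in\sigma$;
- $j'=j$ or $(j,j')\in\sigma$.

For a lower set $D\subseteq\sigma$, forgetting the matrix entries outside $D$ defines a quotient group $G_D$ of $G^\sigma$. Killing also the hieroglyphs that use an arrow outside $D$ gives a quotient ring $\pi_D:F\to F_D$.

If $z$ is maximal in $D$, multiplication by $x_z(a)$ on either side in $G_D$ just adds $a$ to the entry at $z$. In particular $x_z(a)$ is central in $G_D$.

Let $D_z=\{y\in\sigma:y\not>z\}$. For $z\in E(\Gamma)$, write $[\Gamma]=\varepsilon[\Gamma-z][w_z]$ with $\varepsilon=\pm1$. Given a differential $\partial$ on the two factors, put
$$c_z(\Gamma)=\varepsilon\Bigl(\partial[\Gamma-z]\cdot[w_z]+(-1)^{|\Gamma-z|}[\Gamma-z]\cdot\partial[w_z]\Bigr).$$

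**Definition.** A left $G^\sigma$-linear differential on $F_{\le n}$ is *admissible* if it is given by (1) on single arrows and
$$\pi_{D_z}\partial[\Gamma]=\pi_{D_z}c_z(\Gamma)\qquad\text{for all }z\in E(\Gamma)\tag{$*$}$$
whenever $|\Gamma|\le n$.

We record three facts. The first two concern an admissible differential.

**(a)** *The differential descends to every $F_D$.* By linearity it suffices to consider a hieroglyph using an arrow $z\notin D$. Then $D\subseteq D_z$ and $\pi_D[w_z]=\pi_D\partial[w_z]=0$. So $(*)$ gives $\pi_D\partial[\Gamma]=0$.

**(b)** *If $z$ is maximal in $D$, then in degrees at most $n$*
$$\partial(\xi b)=\partial\xi\cdot b+(-1)^{|\xi|}\xi\cdot\partial b\qquad(\xi\in F_D,\ b\in B_z).$$
For $\xi=g[\Gamma]$ with $z\notin E(\Gamma)$, this follows from $(*)$ and the centrality of $x_z(A_z)$. The general case follows because $\partial$ is a derivation of $B_z$.

**(c)** *The maps $\pi_D$ are simultaneous coordinate projections.* Matrix entries identify the set $G^\sigma$ with $\prod_zA_z$. Hence, as graded abelian groups,
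$$F=\bigotimes_{z\in\sigma}B_z=\bigoplus_{S\subseteq\sigma}F\langle S\rangle,\qquad F\langle S\rangle=\bigotimes_{z\in S}\bar B_z.$$
The map $\pi_D$ is the projection onto the summands with $S\subseteq D$.

**Lemma 3.** Let $\partial$ be admissible on $F_{\le n}$. For any nonempty family of lower sets $D_i$, the complex $R=\bigcap_i\ker\pi_{D_i}$ is exact in degrees less than $n$. In particular, taking the single lower set $\varnothing$, we get $H_0(F_{\le n})=\mathbb Z$ and $H_k(F_{\le n})=0$ for $0<k<n$.

*Proof.* For a nonempty lower set $D$, consider the subcomplex
$$\Phi_D=\bigcap_{y\in\max D}\ker(F_D\to F_{D\setminus y})=\bigoplus_{\max D\subseteq S\subseteq D}F\langle S\rangle$$
of $F_D$. Choose $z\in\max D$. Then $\Phi_D=V\otimes\bar B_z$ for a graded abelian group $V$ involving only the other arrows.

Filter $\Phi_D$ by the number of letters off $z$. By (b), the associated graded differential is $\pm1\otimes\partial$. Since $\bar B_z$ is contractible, $\Phi_D$ is exact in degrees less than $n$.

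Let $\mathcal U$ be the family of lower sets contained in no $D_i$. By (c), $R$ is the sum of those $F\langle S\rangle$ for which the lower set generated by $S$ lies in $\mathcal U$. If $\mathcal U$ is empty, then $R=0$.

Otherwise choose a minimal $D\in\mathcal U$. It is nonempty, and $\pi_D$ maps $R$ onto $\Phi_D$. The kernel $R\cap\ker\pi_D$ is a complex of the same kind, with family $\mathcal U\setminus\{D\}$. Induction on $|\mathcal U|$ and the long exact sequence finish the proof. ∎

**Lemma 4.** Let $\partial$ be admissible on $F_{\le n-1}$, and let $\Gamma$ have weight $n$ and at least two arrows. Then there is a cycle $c\in F_{n-1}$ such that $\partial[\Gamma]:=c$ satisfies $(*)$.

*Proof.* Each $c_z=c_z(\Gamma)$ involves only differentials already defined. By (b) and $\partial^2=0$, the element $\pi_{D_z}c_z$ is a cycle.

Let $y\ne z$ be arrows of $\Gamma$, and apply $(*)$ to $\Gamma-z$ and $y$. It shows that, in $F_{D_y\cap D_z}$, the element $c_z$ is the three-term Leibniz expansion of
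$$[\Gamma]=\pm[\Gamma-y-z][w_y][w_z].$$
Since $H$ is graded-central, this expansion is symmetric in $y$ and $z$. So $c_y$ and $c_z$ agree in $F_{D_y\cap D_z}$.

By (c), we can therefore define $\tilde c\in F_{n-1}$ as follows. Its $S$-component is that of $c_z$ if $S\subseteq D_z$ for some $z\in E(\Gamma)$, and is zero otherwise. Then $\pi_{D_z}\tilde c=\pi_{D_z}c_z$ for all $z\in E(\Gamma)$.

It follows that $\partial\tilde c$ is a cycle of degree $n-2$ in $R=\bigcap_{z\in E(\Gamma)}\ker\pi_{D_z}$. By Lemma 3, $\partial\tilde c=\partial c'$ for some $c'\in R_{n-1}$. Take $c=\tilde c-c'$. ∎

## 4. Forests, simplices and products

### 4.1 The polytope of a rooted forest

Let $\Gamma$ be a rooted forest. Its underlying graph has no cycles, so the vectors $\mathbf e_j-\mathbf e_i$ for $(i,j)\in E(\Gamma)$ are linearly independent. Define the Minkowski sum
$$\Pi(\Gamma)=\sum_p\Delta_p,\qquad \Delta_p=\operatorname{conv}\{\mathbf e_i:i\in p\},$$
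over all directed paths $p$ of positive length. It has dimension $|\Gamma|$. Orient it by the arrow vectors in lexicographic order. These path polytopes are studied for other purposes in [ABGPS].

For a real function $h$ on the vertices of $\Gamma$, a subscript $h$ on a polytope denotes the face on which $h$ is maximal. Define a hieroglyph $\Gamma_h$ as follows. It has an arrow $(i,j)$ for each directed path from $i$ to $j$ such that $h(i)=h(j)$ and $h$ is strictly smaller at all inner vertices. Its letter is the product of the letters along that path. This is again a rooted forest.

The maxima of $h$ along a path of $\Gamma$ form a single vertex or a path of $\Gamma_h$, and every path of $\Gamma_h$ arises in this way. So, up to translation,
$$\Pi(\Gamma)_h=\sum_qm_q\Delta_q,\qquad m_q\ge1,$$
where $q$ runs over the paths of $\Gamma_h$. Thus *the face $\Pi(\Gamma)_h$ has the same normal fan as $\Pi(\Gamma_h)$*.

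A path $p$ from $i$ to $j$ gives an arrow of $\Gamma_h$ exactly when $(\Delta_p)_h=[\mathbf e_i,\mathbf e_j]$. Hence $\Gamma_h$ depends only on the face, and $(\Gamma_h)_k=\Gamma_{h+\epsilon k}$ for small $\epsilon>0$.

The *source* of a face is its vertex maximizing any function that strictly decreases along arrows.

For a directed path, $\Pi(\Gamma)$ is Loday's realization of the Stasheff polytope [P]. In the notation of [O], a face is a *construct*, a tree whose nodes are sets of vertices. Its hieroglyph has one chain $i_0\to\dots\to i_k$ for each node $\{i_0,\dots,i_k\}$. For $i\xrightarrow{a}j\xrightarrow{b}k$, the two sides of the pentagon read $x_{ij}(a)x_{jk}(b)$ and $x_{jk}(b)x_{ik}(ab)x_{ij}(a)$.

### 4.2 The inductive hypothesis

An *$n$-stage* is a tiled complex $X_n(A)$ for every coefficient system $A$, with one $|\Gamma|$-cell for each hieroglyph of weight at most $n$, satisfying (S1)–(S5) below.

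**(S1) Naturality.** The oriented ball $P(\Gamma)$ depends only on the shape. A morphism $\phi$ of coefficient systems induces a map carrying $\chi_\Gamma$ to $\chi_{\phi\Gamma}$. The image of $\chi_\Gamma$ lies in $X_n^{\sigma(\Gamma)}$.

**(S2) Simplices.** For a single arrow $z$ with word $(a_1,\dots,a_m)$, the ball is $\Delta^m$. Regard the points of these cells as finite subsets of $(0,1)$ labelled in $A_z$. The characteristic map puts $a_k$ at $t_k$, adds labels at coincident positions, and discards positions $0$ and $1$. Points labelled $0$ are retained.

**(S3) Products.** If $\Gamma$ has components $\Gamma_1,\dots,\Gamma_r$, then $P(\Gamma)=\prod_kP(\Gamma_k)$. It is oriented according to the sign in $[\Gamma]=\pm[\Gamma_1]\cdots[\Gamma_r]$, and
$$\chi_\Gamma(p_1,\dots,p_r)=\chi_{\Gamma_1}(p_1)\cdots\chi_{\Gamma_r}(p_r).\tag{2}$$

Here is the meaning of the product in (2). Call two sets of arrows *orthogonal* if no head in either set is a tail in the other. Distinct components are orthogonal, and so are their transitive closures. If patterns $\sigma$ and $\tau$ are orthogonal, then $\sigma\cup\tau$ is a pattern and $G^\sigma$ commutes elementwise with $G^\tau$.

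A point of $X_n$ is a hieroglyph together with an interior point of the ball of each component. If two hieroglyphs are orthogonal, every arrow they share is by itself a component of both. To multiply points of orthogonal hieroglyphs, take all their components together. On shared arrows, superpose the labelled subsets and add labels at coincident positions. This operation is commutative and associative on pairwise orthogonal points of total weight at most $n$.

**(S4) Forests.** For a rooted forest, $P(\Gamma)=\Pi(\Gamma)$. Its tiles are maps $\Pi(\Gamma_h)\to\Pi(\Gamma)_h$ of type $\Gamma_h$, inducing the bijection of faces given by the common normal fan.

By (S2)–(S4), the 2-cells are Steinberg relations. So $X_n^\sigma$ has a $G^\sigma$-covering $\widetilde X_n^\sigma$ with vertex set $G^\sigma$. A lift of a tiled map to this covering amounts to a *labelling* $\gamma$ of its vertices by group elements, such that
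$$\gamma(\text{end})=\gamma(\text{start})\,x_z(a)$$
along each edge of type $(z,a)$.

**(S5) Admissibility.** Each $P(\Gamma)$ has a chosen labelling $\gamma_\Gamma$ in $G^{\sigma(\Gamma)}$, natural in $A$. For simplices, $\gamma_\Gamma(v_0)=1$. For forests, $\gamma_\Gamma$ is $1$ at the source. For products, $\gamma_\Gamma=\prod_k\gamma_{\Gamma_k}$. These choices identify the cellular chains of $\widetilde X_n^\sigma$ with $F^\sigma_{\le n}$. We require the cellular differential to be admissible for every $\sigma$.

**Lemma 5.** In an $n$-stage, let $f:M\to X_n^\sigma$ and $f':M'\to X_n^\tau$ be tiled, where $\sigma,\tau$ are orthogonal and $\dim M+\dim M'\le n$. Then
$$f\cdot f':M\times M'\to X_n^{\sigma\cup\tau}$$
is tiled by a subdivision of the product cell structure. There is no subdivision if $\sigma\cap\tau=\varnothing$.

Labellings $\gamma,\gamma'$ give a labelling $\gamma\gamma'$ of the product. For oriented labelled manifolds,
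$$\langle M\times M'\rangle=\langle M\rangle\langle M'\rangle\quad\text{in }F^{\sigma\cup\tau}.$$

*Proof.* Consider a product of tiles $P(\Gamma)\times P(\Gamma')$. Each shared arrow contributes a factor $\Delta^k\times\Delta^l$. Choose in each such factor a staircase simplex meeting its interior.

This choice determines a hieroglyph $\Gamma''$, obtained by interleaving the two words on each shared arrow and adding tied letters. It also determines an embedding
$$\delta:P(\Gamma'')\to P(\Gamma)\times P(\Gamma'),$$
which is the identity on the other factors. By (S2), (2), associativity and commutativity, $(\chi_\Gamma\cdot\chi_{\Gamma'})\delta=\chi_{\Gamma''}$. The open images of these embeddings partition the interior of the product. This proves the statements about tilings.

The function $\gamma\gamma'$ is a labelling because $G^\sigma$ and $G^\tau$ commute and, on diagonal edges, $x_z(a)x_z(b)=x_z(a+b)$. Moreover $(\gamma_\Gamma\gamma_{\Gamma'})\delta=\gamma_{\Gamma''}$. The top-dimensional staircase simplices are the shuffles, and their orientations give the shuffle signs. This proves the formula. ∎

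## 5. Construction of all stages

The 1-stage is a wedge of circles with $\partial[a]=x_z(a)-1$.

**Proposition 6.** For $n\ge2$, every $(n-1)$-stage extends to an $n$-stage.

*Proof.* For the generic hieroglyph $\Gamma$ of each shape of weight $n$, we construct an oriented ball $P(\Gamma)$ and a labelled tiled map
$$\partial P(\Gamma)\to X_{n-1}^{\sigma(\Gamma)}.$$
The map will conform to (S2)–(S4), and its fundamental chain $\partial[\Gamma]$ will satisfy $(*)$.

This suffices. We attach the other cells of that shape by specializing the letters, which preserves tilings, products, labellings and $(*)$. Condition $(*)$ also passes from $\sigma(\Gamma)$ to any larger pattern, because an arrow above $z$ remains above $z$. Finally, $\partial^2=0$ holds because $\partial$ is a cellular differential.

**Case 1: $\Gamma$ has one arrow.** Use (S2). The boundary is (1), and $(*)$ is trivial.

**Case 2: $\Gamma$ has several components.** Use (S3). The boundary of $\prod_kP(\Gamma_k)$ is partitioned into products of open tiles of total dimension at most $n-1$. Lemma 5 tiles each of these and shows that $\partial[\Gamma]$ is given by the Leibniz rule over the components.

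To check $(*)$, let $z$ lie in the component $\Gamma_r$, and let $\Gamma'$ be the union of the other components. The Leibniz rule holds for both $[\Gamma'][\Gamma_r]$ and $[\Gamma'][\Gamma_r-z]$. So $(*)$ for $\Gamma_r$ implies $(*)$ for $\Gamma$.

If $\Gamma$ is a rooted forest, the patterns $\sigma(\Gamma_k)$ are disjoint and $\Pi(\Gamma)=\prod_k\Pi(\Gamma_k)$. So (S4) holds as well.

**Case 3: $\Gamma$ is a rooted forest with one component.** Put $\Pi=\Pi(\Gamma)$. We construct the tiles $\Pi(\Gamma_h)\to\Pi_h$ for the proper faces by increasing dimension. The boundary of $\Pi(\Gamma_h)$ is already tiled. Since $(\Gamma_h)_k=\Gamma_{h+\epsilon k}$, the lower-dimensional tiles prescribe a PL homeomorphism $\partial\Pi(\Gamma_h)\to\partial\Pi_h$. Extend it by coning.

These tiles define the attaching map. It has a labelling, by the pentagon relation if $n=2$ and by simple connectivity if $n>2$. Corresponding faces of polytopes with the same normal fan are parallel and have the same outer normals. Hence the tiles preserve the orientations given by arrow vectors, and
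$$\partial[\Gamma]=\sum_{\text{facets }\Pi_h}\pm\,\gamma_\Gamma(\text{source of }\Pi_h)\,[\Gamma_h],\tag{3}$$
with the usual incidence signs.

Fix an arrow $z$ of $\Gamma$. Arrows of $\sigma(\Gamma)$ correspond to directed paths, and $D_z$ consists of $z$ and the paths avoiding $z$. Consider the Minkowski summand
$$\Pi'=\Pi(\Gamma-z)+\Delta_z\cong\Pi(\Gamma-z)\times\Delta^1$$
of $\Pi$. Its face $\Pi'_h$ carries the hieroglyph obtained from $\Gamma_h$ by deleting the arrows outside $D_z$. The weight of this hieroglyph is $\dim\Pi'_h$.

Since $x_z(A_z)$ is central in $G_{D_z}$, the product $\gamma'=\gamma_{\Gamma-z}\gamma_z$ is a labelling of $\Pi'$ in $G_{D_z}$. The sum (3) formed with $(\Pi',\gamma')$ is exactly $\pi_{D_z}c_z(\Gamma)$.

The map $\Pi_h\mapsto\Pi'_h$ preserves sources. It preserves the type and direction of each edge whose arrow is in $D_z$, and it collapses the other edges. So $\gamma'$ pulls back to $\pi_{D_z}\gamma_\Gamma$.

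The polytopes $\Pi$ and $\Pi'$ have parallel affine spans. Comparing dimensions shows that $\Pi_h\mapsto\Pi'_h$ is a bijection from the facets of $\Pi$ with $E(\Gamma_h)\subseteq D_z$ to the facets of $\Pi'$. It preserves hieroglyphs and outer normals, hence signs. All other terms of (3) are killed by $\pi_{D_z}$. This proves $(*)$.

**Case 4: all remaining shapes.** Here $n\ge3$ and $\Gamma$ has at least two arrows. Put $\sigma=\sigma(\Gamma)$ and $Z=\widetilde X^\sigma_{n-1}$.

We first check that $Z$ is simply connected, that is, that the Steinberg relations on $\sigma$ present $G^\sigma$. Choose an index $i$ that is a tail but not a head. In the presented group, the $x_{ij}(a)$ generate a normal abelian subgroup which is a quotient of $\bigoplus_{(i,j)\in\sigma}A_{ij}$. This subgroup therefore maps isomorphically onto the $i$-th row subgroup of $G^\sigma$. The quotient is presented by the pattern with $i$ deleted. Induction proves the claim, for any pattern and any coefficients.

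By Lemma 3 and the Hurewicz theorem, $Z$ is $(n-2)$-connected. Lemma 4 gives a cycle $c\in F^\sigma_{n-1}$ satisfying $(*)$. Lemma 2 gives a tiled $(n-1)$-sphere
$$\Sigma\to Z\times\Omega,\qquad\langle\Sigma\rangle=c\otimes\omega_0.$$

Choose a maximal arrow $z$ of $\sigma$. Its tail is not a head in $\sigma$, and its head is not a tail. So $\{z\}$ is orthogonal to $\sigma$. Identify $\Omega$ with the complex of words $(0,\dots,0)$ on $z$.

Project the first coordinate of $\Sigma\to Z\times\Omega$ to $X^\sigma_{n-1}$, and multiply it by the second. By Lemma 5, applied to each tile, the resulting map $\Sigma\to X^\sigma_{n-1}$ is tiled. Since $x_z(0)=1$, the first coordinate supplies a labelling. The fundamental chain is $c\cdot1=c$.

Let $P(\Gamma)$ be the cone on $\Sigma$, with this attaching map and labelling. Then $\partial[\Gamma]=c$, so $(*)$ holds. ∎

**Remark.** In Case 4, any labelled tiled sphere satisfying $(*)$ may be used. In weight 3 this case consists of $i\xrightarrow{(a,a')}j\xrightarrow{b}k$ and its mirror image. For the first, one can use:

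- three pentagons, of types $(a;b)$, $(a';b)$ and $(a+a';b)$;
- two triangles $[a|a']$ and one triangle $[ab|a'b]$;
- one square commuting $x_{ij}(a)$ with $x_{ik}(a'b)$.

Contracting the edges on the arrow $(i,k)$ gives the boundary of the prism $\Delta^2\times\Delta^1$, which is condition $(*)$.

## 6. Proofs of the main results

*Proof of Theorem A.* Let $X(A)=\bigcup_nX_n(A)$.

Part 1 holds because $X(A)$ is a tiled complex whose attaching maps are specializations of generic ones. Part 2 follows from (S3) and Lemma 5. Part 3 is (S2) and (S4).

For part 4, we showed in Case 4 that $\widetilde X^\sigma$ is simply connected. It is acyclic by Lemma 3. Hence it is contractible.

For part 5, recall Volodin's space $V(A)=\bigcup_\sigma BG^\sigma\subset BGL(A)$. Suslin's theorem [S] states that $V(A)$ is acyclic, has fundamental group $\mathrm{St}(A)$, and is the homotopy fibre of $BGL(A)\to BGL(A)^+$.

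Define $\theta:X(A)\to V(A)$ cell by cell, sending the cell $\Gamma$ into $BG^{\sigma(\Gamma)}$. Each edge goes to the loop of its elementary matrix. The map extends over the 2-cells because the Steinberg relations hold. It extends over the higher cells because $BG^{\sigma(\Gamma)}$ is aspherical. By part 4, $\theta$ restricts to a homotopy equivalence $X^\sigma\to BG^\sigma$ for every $\sigma$.

We have
$$X^\sigma\cap X^\tau=X^{\sigma\cap\tau},\qquad BG^\sigma\cap BG^\tau=BG^{\sigma\cap\tau}.$$
By the gluing lemma and induction on $r$, the map $\theta$ is an equivalence between the corresponding unions of any $r$ such subcomplexes. By compactness and Whitehead's theorem, $\theta$ is a homotopy equivalence. ∎

*Proof of Corollary B.* For $n\ge2$, the group $\pi_nX(A)$ is the image of the connecting map of the fibration in part 5. So $\pi_1X(A)$ acts trivially on it, and base points can be ignored.

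A map from a sphere or a ball lands in a finite subcomplex $Z$. Choose an arrow on two indices not used in $Z$, and identify $\Omega$ with the zero words on that arrow. By part 2, $Z\times\Omega$ is a tiled subcomplex of $X(A)$. Also $\Omega$ is contractible, by part 4 with zero coefficients.

Lemma 1 applied to a sphere now gives a tiled representative of each homotopy class. Applied to a null-homotopy of a tiled sphere, with $g$ constant at $\omega_0$ on the boundary, it gives a tiled ball with that boundary. Conversely, a sphere that bounds a tiled ball is null-homotopic. ∎
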